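\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dispersion generalized Benjamin-Ono equations]{A short proof of local well-posedness for dispersion generalized Benjamin-Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guo's theorem that the equation
\[\partial_t u+|\partial_x|^{1+\alpha}\partial_x u+uu_x=0,\qquad 0\le\alpha\le1,\]
is locally well-posed in $H^s(\R)$ for $s>1-\alpha$. The theorem is reduced to a bound for the single integral $\iint u_x\phi_x^2\,dxdt$, and this bound follows from one integration by parts in time and the Cauchy-Schwarz inequality. No Bourgain spaces, gauge transforms or paraproduct decompositions are used.
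\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{eq:dgBO}
\left\{
\begin{array}{l}
\partial_t u+Lu+uu_x=0,\qquad L=|\partial_x|^{1+\alpha}\partial_x,\\
u(x,0)=u_0(x),
\end{array}
\right.
\end{equation}
for a real-valued function $u$ of $(x,t)\in\R^2$, with $0\le\alpha\le1$. This family connects the Benjamin-Ono equation ($\alpha=0$) to the Korteweg-de Vries equation ($\alpha=1$).

The energy method gives well-posedness in $H^s$ for $s>3/2$ without using dispersion \cite{BSm,ABFS}. Kenig, Ponce and Vega \cite{KPV2} went below this threshold by means of smoothing effects. For $\alpha=1$, Bourgain \cite{Bour} reached $L^2$ by a contraction argument, but Molinet, Saut and Tzvetkov \cite{MST} showed that Picard iteration in $H^s$ fails whenever $\alpha<1$. For $\alpha=0$ this obstruction was overcome by the gauge transform of Tao \cite{Tao}; see also \cite{IK,IT}. Guo \cite{Guo} proved well-posedness for $s>1-\alpha$ and all $0\le\alpha\le1$, using the short-time $X^{s,b}$ spaces of Ionescu, Kenig and Tataru \cite{IKT}.

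Larger ranges of $s$ are now known. Herr, Ionescu, Kenig and Koch \cite{HIKK} obtained $s\ge0$, and Ai and Liu \cite{AL} obtained $s>-3\alpha/4$, both with frequency dependent gauge transforms. Molinet and Vento \cite{MV} obtained $s\ge(1-\alpha)/2$ without a gauge, and their method was developed further in \cite{MPV1,MPV2,MZ}. Theirs is the simplest proof we know of that contains Guo's theorem. It rests on two frequency localized energy estimates, one for solutions and one for differences. These are proved by dyadic decompositions in frequency and modulation, commutator expansions, a splitting of the sharp time cutoff and, for $s\le1/2$, estimates in a sum of Bourgain spaces.

Our purpose is to prove Guo's theorem without any of these tools. We will use two elementary properties of \eqref{eq:dgBO}. Smooth solutions conserve the $L^2$ norm, and the equation is preserved by the scaling
\begin{equation}\label{eq:scaling}
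u_\lambda(x,t)=\lambda^{1+\alpha}u(\lambda x,\lambda^{2+\alpha}t),\qquad \lambda>0.
\end{equation}
Write $\B_R$ for the closed ball of radius $R$ about the origin in $H^s$. The result is the following.

\begin{theorem}[Guo \cite{Guo}]\label{thmmain}
Let $0\le\alpha\le1$ and $s>1-\alpha$. For each $R>0$ there is $T=T(R)>0$ with the following properties.

(a) Every $u_0\in H^\infty\cap\B_R$ gives rise to exactly one solution $u=S_T^\infty(u_0)$ of \eqref{eq:dgBO} in $C([-T,T]:H^\infty)$, and
\[\sup_{|t|\le T}\norm{u(t)}_{H^\sigma}\le C(T,\sigma,\norm{u_0}_{H^\sigma})\qquad\text{for all }\sigma\ge s.\]

(b) The map $S_T^\infty$ has a unique continuous extension
\[S_T^s:\B_R\to C([-T,T]:H^s).\]
\end{theorem}

Let us describe the proof. Since $L$ is skew-adjoint, integration by parts shows that smooth solutions $u,v$ satisfy
\begin{align}
\frac{d}{dt}\norm{u_{xx}}_{L^2}^2&=-5\int_\R u_xu_{xx}^2\,dx,\label{eq:idH2}\\
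\frac{d}{dt}\norm{u-v}_{L^2}^2&=-\frac12\int_\R (u_x+v_x)(u-v)^2\,dx.\label{eq:idL2}
\end{align}
Both right-hand sides are made of integrals of the form $\int u_x\phi_x^2\,dx$, where $u$ is a solution. In the first, $\phi=u_x$. In the second, $\phi$ is a primitive of $u-v$. The symbol of this integral is $\xi_1\xi_2\xi_3$, which vanishes exactly where the resonance function does. The quotient of the two has order $1-\alpha$ and no singularity. Consequently there is a trilinear form $B$, bounded on $L^2\times H^1\times H^{1-\alpha}$, such that
\begin{equation}\label{eq:key}
\int_\R u_x\phi_x^2\,dx=-\frac{d}{dt}B(\phi,\phi,u)+2B(\phi_t+L\phi,\phi,u)+B(\phi_x,\phi,u^2).
\end{equation}
For solutions that are small in $L^\infty_TH^s$, with $T\le 1$, we then prove
\begin{equation}\label{eq:scheme}
\left\{
\begin{array}{l}
\norm{u}_{L^1_TL^\infty}\les\norm{u}_{L^\infty_TH^s};\\[2pt]
\norm{u}_{L^\infty_TH^2}\les\norm{u_0}_{H^2};\\[2pt]
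\norm{u-v}_{L^\infty_TL^2}\les\norm{u_0-v_0}_{L^2}\quad\text{if }\wh{u_0}=\wh{v_0}\text{ on }[-1,1].
\end{array}
\right.
\end{equation}
The first line is a consequence of the linear Strichartz estimate, and the other two come from \eqref{eq:key}. We never estimate an energy at the level $H^s$. The $H^s$ bound and the continuity of the flow are both obtained by interpolating between the last two lines.

Each of these techniques has a history. Removing a nonresonant term by integration by parts in time is the normal form method \cite{Shatah}; see \cite{BIT} for KdV, and \cite{CKSTT,HITW} for the version in which the energy is corrected. The closest works are those of Molinet, Pilod and Vento \cite{MPV1,MPV2}, on dispersion equal to or weaker than that of Benjamin-Ono. They combine cubic corrections with Bourgain spaces and a refined Strichartz estimate, and they measure differences with the weight $|\xi|^{-1}$ at low frequencies, which corresponds to our primitive $\phi$. Our $B(\phi,\phi,u)$ is essentially the correction used for differences in \cite{MPV2}, taken at the $L^2$ level and without frequency cutoffs. The comparison of data with equal low frequencies appears in \cite{IK}. The argument for the first line of \eqref{eq:scheme} is due to Koch and Tzvetkov \cite{KT} and Kenig and Koenig \cite{KK}. The interpolation is that of Tartar \cite{Tartar} and Bona and Scott \cite{BSc}; see also \cite{BSm,ABITZ}.

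The contribution here is the observation that, for $s>1-\alpha$, the one identity \eqref{eq:key} yields both energy estimates, and that its terms can be bounded as they stand, with no decomposition into frequency interactions. We do not recover the lower regularity or the unconditional uniqueness of \cite{MV}.

Section 2 fixes notation and states the three standard facts that we quote. Section 3 constructs the form $B$, and Section 4 proves the first line of \eqref{eq:scheme}. Theorem \ref{thmmain} is deduced in Section 5 from the energy estimates of Section 6, which depend only on Sections 2--4.

\section{Notation and Preliminaries}

We fix $\alpha$ and $s$ as in Theorem \ref{thmmain} and set
\[\beta=1-\alpha,\qquad k=\begin{cases}2&\text{if }s<2,\\ s+1&\text{if }s\ge2.\end{cases}\]
Thus $0\le\beta\le1$, $\beta<s<k$ and $k\ge2$. The constant implicit in $\les$ depends only on $\alpha$ and $s$, and also on $\sigma$ when we write $\les_\sigma$.

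Functions of $x$ are real-valued, $\wh f$ is the unitary Fourier transform in $x$, and $\jb{\xi}=(1+\xi^2)^{1/2}$. We abbreviate $L^p([-T,T]:X)$ to $L^p_TX$. A \emph{smooth solution} on $[-T,T]$ is a solution of \eqref{eq:dgBO} in $C([-T,T]:H^\infty)$; it automatically belongs to $C^1([-T,T]:H^\infty)$. The symbol of $L$ is $-i\omega(\xi)$, where $\omega(\xi)=-\xi|\xi|^{1+\alpha}$, and $W(t)=e^{-tL}$ is the linear group.

The letters $N,K$ denote numbers in $\{1,2,4,\dots\}$. Let $P_{\le N}$ be the sharp Fourier projection onto $|\xi|\le N$. We put $P_{>N}=1-P_{\le N}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. By convention $P_{\le\infty}$ is the identity.

The following facts are used without proof.

\smallskip
\emph{Classical theory} (\cite{ABFS,KP}). For each $A>0$ there is $\tau(A)>0$ such that every $u_0\in H^\infty$ with $\norm{u_0}_{H^2}\le A$ has a smooth solution on $[-\tau(A),\tau(A)]$, bounded there by $2A$ in $H^2$. Every smooth solution satisfies
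\begin{equation}\label{eq:classical}
\norm{u}_{L^\infty_TH^\sigma}\le\norm{u_0}_{H^\sigma}\exp\big(C_\sigma\norm{u_x}_{L^1_TL^\infty}\big),\qquad\sigma\ge0.
\end{equation}

\emph{Product estimate} (\cite{KP}). For $\sigma\ge0$,
\begin{equation}\label{eq:product}
\norm{f^2}_{H^\sigma}\les_\sigma\norm{f}_{L^\infty}\norm{f}_{H^\sigma}.
\end{equation}

\emph{Strichartz estimate} (\cite[Theorem 2.1]{KPV1}). For $f\in L^2$,
\begin{equation}\label{eq:stri}
\norm{|\partial_x|^{\alpha/4}W(t)f}_{L^4(\R:L^\infty)}\les\norm{f}_{L^2}.
\end{equation}

We also note that \eqref{eq:idL2} and Gronwall's inequality give
\begin{equation}\label{eq:gronwall}
\norm{u-v}_{L^\infty_TL^2}\le\norm{u_0-v_0}_{L^2}\exp\big(\norm{u_x}_{L^1_TL^\infty}+\norm{v_x}_{L^1_TL^\infty}\big).
\end{equation}
In particular, smooth solutions are unique.

\section{A Trilinear Estimate}

Let $\Gamma$ be the plane $\xi_1+\xi_2+\xi_3=0$ with the measure $d\xi_1d\xi_2$, which is invariant under permutations of the three variables. Define
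\[\Omega=\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3),\qquad m=\frac{\xi_1\xi_2\xi_3}{\Omega}.\]
We will see that $\Omega\ne0$ when $\xi_1\xi_2\xi_3\ne0$, so $m$ is defined almost everywhere on $\Gamma$. It is real, even and symmetric. Hence
\[B(f,g,h)=\frac1{\sqrt{2\pi}}\int_\Gamma m\,\wh f(\xi_1)\wh g(\xi_2)\wh h(\xi_3)\]
is a real symmetric trilinear form. For example, $B(f,g,h)=-\frac13\int fgh\,dx$ when $\alpha=1$.

\begin{lemma}\label{lemB}
Let $f,g,h\in H^\infty$. Then

(a) $|B(f,g,h)|\les\norm{f}_{L^2}\norm{g}_{H^1}\norm{h}_{H^\beta}$;

(b) $B(Lf,g,h)+B(f,Lg,h)+B(f,g,Lh)=\int_\R f_xg_xh_x\,dx$;

(c) $B(f_x,g,h)+B(f,g_x,h)+B(f,g,h_x)=0$.
\end{lemma}

\begin{proof}
Suppose $\xi_1\xi_2\xi_3\neq0$. Up to a permutation and a common sign, the three frequencies are $a,b,-(a+b)$ with $a,b>0$. Then
\begin{align*}
|\Omega|&=(a+b)^{2+\alpha}-a^{2+\alpha}-b^{2+\alpha}\\
&\ge(a+b)^\alpha\big((a+b)^2-a^2-b^2\big)=2ab(a+b)^\alpha.
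\end{align*}
Therefore $|m|\le\frac12\max_j|\xi_j|^\beta$.

Let $p$ be the larger and $q$ the smaller of $\jb{\xi_2}$ and $\jb{\xi_3}$. Then $\max_j|\xi_j|\le2p$. Since $\beta\le1$, we have $p^\beta q\le pq^\beta$, and so $p^\beta q\le\jb{\xi_2}\jb{\xi_3}^\beta$ in either ordering. It follows that
\[|m|\le p^\beta\le\jb{\xi_2}\jb{\xi_3}^\beta\Big(\frac1{\jb{\xi_2}}+\frac1{\jb{\xi_3}}\Big).\]
Put $F=|\wh f|$, $G=\jb{\xi}|\wh g|$ and $H=\jb{\xi}^\beta|\wh h|$. Two applications of the Cauchy-Schwarz inequality give
\[\int_\Gamma\frac{F(\xi_1)G(\xi_2)H(\xi_3)}{\jb{\xi_2}}\le\norm{F}_{L^2}\norm{H}_{L^2}\int_\R\frac{G(\xi)}{\jb{\xi}}\,d\xi\les\norm{F}_{L^2}\norm{G}_{L^2}\norm{H}_{L^2}.\]
The term with $1/\jb{\xi_3}$ is bounded in the same way, and (a) follows.

The left-hand side of (b) has the symbol $-i\Omega m=(i\xi_1)(i\xi_2)(i\xi_3)$, which is that of the right-hand side. The left-hand side of (c) has the symbol $i(\xi_1+\xi_2+\xi_3)m=0$.
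\end{proof}

\section{A Short-time Strichartz Estimate}

The next lemma is immediate from the Sobolev inequality if $s>1/2$. Thus \eqref{eq:stri} is not needed at all when $\alpha\le1/2$.

\begin{lemma}\label{lemstri}
There is $\delta_0\in(0,1]$ such that every smooth solution on $[-T,T]$, $T\le1$, with $\norm{u}_{L^\infty_TH^s}\le\delta_0$ satisfies
\[\norm{u}_{L^1_TL^\infty}\les\norm{u}_{L^\infty_TH^s}.\]
\end{lemma}

\begin{proof}
Let $N\ge2$ and cut $[-T,T]$ into $N$ equal intervals. On one of them, $I=[t_0,t_1]$, Duhamel's formula gives
\[\norm{P_Nu(t)}_{L^\infty}\le\norm{W(t-t_0)P_Nu(t_0)}_{L^\infty}+\int_I\norm{W(t-t')P_N\partial_x(u^2)(t')}_{L^\infty}\,dt'.\]
We integrate over $t\in I$, and use H\"older's inequality, $|I|\le2/N$ and \eqref{eq:stri} to get
\[\norm{P_Nu}_{L^1(I:L^\infty)}\les N^{-3/4}N^{-\alpha/4}\big(\norm{P_Nu(t_0)}_{L^2}+N\norm{P_N(u^2)}_{L^1(I:L^2)}\big).\]
Adding the $N$ intervals yields
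\begin{align*}
\norm{P_Nu}_{L^1_TL^\infty}&\les N^{\beta/4}\big(\norm{P_Nu}_{L^\infty_TL^2}+\norm{P_N(u^2)}_{L^1_TL^2}\big)\\
&\les N^{\beta/4-s}\big(\norm{u}_{L^\infty_TH^s}+\norm{u^2}_{L^1_TH^s}\big).
\end{align*}
This is summable in $N$ because $s>\beta/4$. Since $\norm{P_{\le1}u}_{L^\infty}\les\norm{u}_{L^2}$, we conclude from \eqref{eq:product} that
\[\norm{u}_{L^1_TL^\infty}\les\norm{u}_{L^\infty_TH^s}\big(1+\norm{u}_{L^1_TL^\infty}\big).\]
The left-hand side is finite, so the last term can be absorbed if $\delta_0$ is small.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}

Let $\delta$ be the constant in Proposition \ref{penergy} below. For $u_0\in H^\infty$ and $N\in\{1,2,4,\dots,\infty\}$, let $u^N$ be the smooth solution with data $P_{\le N}u_0$, so that $u^\infty=u$. We call $T\in[0,1]$ \emph{admissible for $u_0$} if all the $u^N$ exist on $[-T,T]$ and satisfy $\norm{u^N}_{L^\infty_TH^s}\le\delta$. Such a $T$ is also admissible for each $P_{\le N}u_0$. For admissible $T$, Proposition \ref{penergy} gives
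\begin{equation}\label{eq:two}
\norm{u^N}_{L^\infty_TH^k}\les\norm{P_{\le N}u_0}_{H^k},\qquad\norm{u-u^N}_{L^\infty_TL^2}\les\norm{P_{>N}u_0}_{L^2}.
\end{equation}

\begin{lemma}\label{leminterp}
Let $T$ be admissible for $u_0$, and let $0<\sigma<k$. Then for every $K$,
\begin{equation}\label{eq:tail}
\norm{P_{>K}u}_{L^\infty_TH^\sigma}\les_\sigma e_K^\sigma(u_0):=\big\|\min(1,\jb{\xi}/K)^{k-\sigma}\jb{\xi}^\sigma\wh{u_0}\big\|_{L^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Hsigma}
\norm{u}_{L^\infty_TH^\sigma}\les_\sigma\norm{u_0}_{H^\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:two}, for $|t|\le T$ and finite $N$ we have
\begin{align*}
\norm{P_{>N}u(t)}_{L^2}&\le\norm{u(t)-u^N(t)}_{L^2}+N^{-k}\norm{u^N(t)}_{H^k}\\
&\les\big\|\min(1,\jb{\xi}/N)^k\,\wh{u_0}\big\|_{L^2}.
\end{align*}
Hence
\begin{align*}
\norm{P_{>K}u(t)}_{H^\sigma}^2&\les_\sigma\sum_{N\ge K}N^{2\sigma}\norm{P_{>N}u(t)}_{L^2}^2\\
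&\les_\sigma\int_\R\sum_{N\ge K}N^{2\sigma}\min(1,\jb{\xi}/N)^{2k}\,|\wh{u_0}(\xi)|^2\,d\xi.
\end{align*}
The terms of the last sum increase geometrically for $N\le\jb{\xi}$ and decrease geometrically for $N\ge\jb{\xi}$. The sum is therefore $\les_\sigma\jb{\xi}^{2\sigma}\min(1,\jb{\xi}/K)^{2(k-\sigma)}$, which proves \eqref{eq:tail}. The case $K=1$ and the conservation of the $L^2$ norm give \eqref{eq:Hsigma}.
\end{proof}

We turn to the theorem. Apply \eqref{eq:Hsigma} to each $P_{\le N}u_0$, and use the first bound in \eqref{eq:two}. This gives a constant $C_0\ge1$ such that, for every admissible $T$ and every $N\le\infty$,
\begin{equation}\label{eq:improve}
\norm{u^N}_{L^\infty_TH^s}\le C_0\norm{u_0}_{H^s},\qquad\norm{u^N}_{L^\infty_TH^2}\le C_0\norm{u_0}_{H^k}.
\end{equation}
Set $\epsilon=\delta/(2C_0)$. For $0<\lambda\le1$, the scaling \eqref{eq:scaling} is an isomorphism of every $H^\sigma$ and satisfies $\norm{u_\lambda(0)}_{H^s}\le\lambda^{1/2+\alpha}\norm{u_0}_{H^s}$. So it is enough to prove the theorem for $R=\epsilon$ with $T=1$. The general case follows with $T=\lambda^{2+\alpha}$, where $\lambda^{1/2+\alpha}=\min(1,\epsilon/R)$.

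\begin{proof}[Proof of part (a)]
Let $u_0\in H^\infty\cap\B_\epsilon$. Clearly $T=0$ is admissible. If $T$ is admissible, then by \eqref{eq:improve} all the functions $u^N(\pm T)$ are bounded by $\delta/2$ in $H^s$ and by $C_0\norm{u_0}_{H^k}$ in $H^2$. By the classical theory and \eqref{eq:classical}, there is $\tau>0$, depending on $\norm{u_0}_{H^k}$ but not on $N$ or $T$, such that every $u^N$ continues for a further time $\tau$ in both directions while its $H^s$ norm at most doubles. Thus $\min(T+\tau,1)$ is admissible. After finitely many steps we find that $T=1$ is admissible.

In particular $u$ exists on $[-1,1]$, and it is unique by \eqref{eq:gronwall}. For $s\le\sigma<k$ the required bound is \eqref{eq:Hsigma}. For $\sigma\ge k$ it follows from \eqref{eq:classical}, because \eqref{eq:improve} gives $\norm{u_x}_{L^1_1L^\infty}\les\norm{u_0}_{H^k}\le\norm{u_0}_{H^\sigma}$.
\end{proof}

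\begin{proof}[Proof of part (b)]
Let $u_{0,n}\in H^\infty\cap\B_\epsilon$ converge in $H^s$ to $u_0$. Let $u_n$ and $u_n^N$ be the solutions on $[-1,1]$ with data $u_{0,n}$ and $P_{\le N}u_{0,n}$. By \eqref{eq:two},
\[\norm{u_n-u_n^N}_{L^\infty_1L^2}\les N^{-s},\qquad\norm{\partial_xu_n^N}_{L^1_1L^\infty}\les N^k.\]
Applying \eqref{eq:gronwall} to $u_n^N$ and $u_{n'}^N$, we obtain
\[\norm{u_n-u_{n'}}_{L^\infty_1L^2}\les N^{-s}+e^{CN^k}\norm{u_{0,n}-u_{0,n'}}_{L^2}.\]
Since $N$ is arbitrary, $(u_n)$ is a Cauchy sequence in $C([-1,1]:L^2)$.

Next, \eqref{eq:tail} gives
\[\norm{u_n-u_{n'}}_{L^\infty_1H^s}\les K^s\norm{u_n-u_{n'}}_{L^\infty_1L^2}+e_K^s(u_{0,n})+e_K^s(u_{0,n'}).\]
The norm $e_K^s$ is dominated by the $H^s$ norm, so
\[\limsup_{n,n'\to\infty}\norm{u_n-u_{n'}}_{L^\infty_1H^s}\les e_K^s(u_0).\]
The right-hand side tends to $0$ as $K\to\infty$ by dominated convergence. Thus $(u_n)$ converges in $C([-1,1]:H^s)$.

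We have shown that $S_1^\infty$, which is defined on the dense subset $H^\infty\cap\B_\epsilon$ of $\B_\epsilon$, sends Cauchy sequences to Cauchy sequences. Such a map into a complete space has a unique continuous extension.
\end{proof}

\section{Energy Estimates}

It remains to prove the estimates behind \eqref{eq:two}. For $\phi\in C^1([-T,T]:H^\infty)$ put
\[\norm{\phi}_{Y_T}=\norm{\phi}_{L^\infty_TH^1}+\norm{\phi_t+L\phi}_{L^1_TL^2}.\]

\begin{lemma}\label{lemkey}
Let $T\le1$, and let $u$ be a smooth solution on $[-T,T]$ with $\norm{u}_{L^\infty_TH^s}\le\delta\le\delta_0$. Then every $\phi\in C^1([-T,T]:H^\infty)$ satisfies
\[\sup_{|t|\le T}\Big|\int_0^t\int_\R u_x\phi_x^2\,dxdt'\Big|\les\delta\norm{\phi}_{Y_T}^2.\]
\end{lemma}

\begin{proof}
Write $f=\phi_t+L\phi$. The symmetry of $B$, the equation for $u$ and Lemma \ref{lemB} (b) give
\[\frac{d}{dt}B(\phi,\phi,u)=2B(f,\phi,u)-\frac12B\big(\phi,\phi,(u^2)_x\big)-\int_\R u_x\phi_x^2\,dx.\]
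By Lemma \ref{lemB} (c), $B(\phi,\phi,(u^2)_x)=-2B(\phi_x,\phi,u^2)$. This proves \eqref{eq:key}. Integrate \eqref{eq:key} from $0$ to $t$ and apply Lemma \ref{lemB} (a) to each term. The result is at most a constant times
\[\norm{\phi}_{L^\infty_TH^1}^2\big(\norm{u}_{L^\infty_TH^\beta}+\norm{u^2}_{L^1_TH^\beta}\big)+\norm{f}_{L^1_TL^2}\norm{\phi}_{L^\infty_TH^1}\norm{u}_{L^\infty_TH^\beta}.\]
As $s\ge\beta$, we have $\norm{u}_{L^\infty_TH^\beta}\le\delta$. Finally, $\norm{u^2}_{L^1_TH^\beta}\les\delta^2\le\delta$ by \eqref{eq:product} and Lemma \ref{lemstri}.
\end{proof}

\begin{proposition}\label{penergy}
There is $\delta\in(0,\delta_0]$ such that the following holds. Let $T\le1$, and let $u,v$ be smooth solutions on $[-T,T]$ whose $L^\infty_TH^s$ norms are at most $\delta$. Then

(a) $\norm{u}_{L^\infty_TH^k}\les\norm{u_0}_{H^k}$;

(b) $\norm{u-v}_{L^\infty_TL^2}\les\norm{u_0-v_0}_{L^2}$, provided that $P_{\le1}u_0=P_{\le1}v_0$.
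\end{proposition}

\begin{proof}
By Lemma \ref{lemstri}, the $L^1_TL^\infty$ norms of $u$ and $v$ are $\les\delta\le1$.

For part (a), if $s\ge2$ then $\norm{u_x}_{L^1_TL^\infty}\les1$, and \eqref{eq:classical} applies. If $s<2$, then $k=2$ and we take $\phi=u_x$. Since $\phi_t+L\phi=-\frac12(u^2)_{xx}$, \eqref{eq:product} gives $\norm{\phi}_{Y_T}\les\norm{u}_{L^\infty_TH^2}$. Now \eqref{eq:idH2}, Lemma \ref{lemkey} and the conservation of the $L^2$ norm imply
\[\norm{u}_{L^\infty_TH^2}^2\les\norm{u_0}_{H^2}^2+\delta\norm{u}_{L^\infty_TH^2}^2.\]
For small $\delta$ the last term is absorbed.

For part (b), let $w=u-v$ and $z=(u+v)/2$, so that $w_t+Lw=-(zw)_x$. The Fourier transform of $w(0)$ vanishes on $[-1,1]$. Hence $w(0)=\partial_x\phi_0$ for some $\phi_0\in H^\infty$ with $\norm{\phi_0}_{L^2}\le\norm{w(0)}_{L^2}$. Define
\[\phi(t)=W(t)\phi_0-\int_0^tW(t-t')(zw)(t')\,dt'.\]
Then $\phi\in C^1([-T,T]:H^\infty)$, $\phi_t+L\phi=-zw$, and $\phi_x=w$ by Duhamel's formula. Therefore
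\[\norm{\phi}_{Y_T}\les\norm{w}_{L^\infty_TL^2}+\norm{\phi_0}_{L^2}+\norm{z}_{L^1_TL^\infty}\norm{w}_{L^\infty_TL^2}\les\norm{w}_{L^\infty_TL^2}.\]
We apply Lemma \ref{lemkey} to $u$ and to $v$ with this $\phi$. By \eqref{eq:idL2},
\[\norm{w}_{L^\infty_TL^2}^2\les\norm{w(0)}_{L^2}^2+\delta\norm{w}_{L^\infty_TL^2}^2,\]
and (b) follows for small $\delta$.
\end{proof}

\begin{remark}
The hypothesis on $s$ was used only through the inequalities $s\ge\beta$ and $s>\beta/4$. The proof therefore also covers the endpoint $s=1-\alpha$ when $\alpha<1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABFS} L. Abdelouhab, J. L. Bona, M. Felland and J.-C. Saut, Nonlocal models for nonlinear, dispersive waves, Phys. D 40 (1989), 360--392.

\bibitem{AL} A. Ai and G. Liu, The dispersion generalized Benjamin-Ono equation, arXiv:2407.01472.

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, Nonlinear interpolation and the flow map for quasilinear equations, arXiv:2410.06909.

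\bibitem{BIT} A. V. Babin, A. A. Ilyin and E. S. Titi, On the regularization mechanism for the periodic Korteweg-de Vries equation, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{BSc} J. L. Bona and R. Scott, Solutions of the Korteweg-de Vries equation in fractional order Sobolev spaces, Duke Math. J. 43 (1976), 87--99.

\bibitem{BSm} J. L. Bona and R. Smith, The initial-value problem for the Korteweg-de Vries equation, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.

\bibitem{Bour} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II, Geom. Funct. Anal. 3 (1993), 209--262.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$, J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{Guo} Z. Guo, Local well-posedness for dispersion generalized Benjamin-Ono equations in Sobolev spaces, J. Differential Equations 252 (2012), 2053--2084.

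\bibitem{HIKK} S. Herr, A. D. Ionescu, C. E. Kenig and H. Koch, A para-differential renormalization technique for nonlinear dispersive equations, Comm. Partial Differential Equations 35 (2010), 1827--1875.

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, Long time solutions for a Burgers-Hilbert equation via a modified energy method, Proc. Amer. Math. Soc. 143 (2015), 3407--3412.

\bibitem{IT} M. Ifrim and D. Tataru, Well-posedness and dispersive decay of small data solutions for the Benjamin-Ono equation, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 297--335.

\bibitem{IK} A. D. Ionescu and C. E. Kenig, Global well-posedness of the Benjamin-Ono equation in low-regularity spaces, J. Amer. Math. Soc. 20 (2007), 753--798.

\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru, Global well-posedness of the KP-I initial-value problem in the energy space, Invent. Math. 173 (2008), 265--304.

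\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier-Stokes equations, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{KK} C. E. Kenig and K. D. Koenig, On the local well-posedness of the Benjamin-Ono and modified Benjamin-Ono equations, Math. Res. Lett. 10 (2003), 879--895.

\bibitem{KPV1} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{KPV2} C. E. Kenig, G. Ponce and L. Vega, Well-posedness of the initial value problem for the Korteweg-de Vries equation, J. Amer. Math. Soc. 4 (1991), 323--347.

\bibitem{KT} H. Koch and N. Tzvetkov, On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$, Int. Math. Res. Not. 2003, no. 26, 1449--1464.

\bibitem{MPV1} L. Molinet, D. Pilod and S. Vento, On well-posedness for some dispersive perturbations of Burgers' equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1719--1756.

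\bibitem{MPV2} L. Molinet, D. Pilod and S. Vento, Low regularity well-posedness of nonlocal dispersive perturbations of Burgers' equation, arXiv:2506.17801.

\bibitem{MST} L. Molinet, J.-C. Saut and N. Tzvetkov, Ill-posedness issues for the Benjamin-Ono and related equations, SIAM J. Math. Anal. 33 (2001), 982--988.

\bibitem{MV} L. Molinet and S. Vento, Improvement of the energy method for strongly nonresonant dispersive equations and applications, Anal. PDE 8 (2015), 1455--1495.

\bibitem{MZ} L. Molinet and W. Zhu, $L^2(\R)$-unconditional well-posedness for low dispersion fractional KdV equations, arXiv:2604.20405.

\bibitem{Shatah} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{Tao} T. Tao, Global well-posedness of the Benjamin-Ono equation in $H^1(\R)$, J. Hyperbolic Differ. Equ. 1 (2004), 27--49.

\bibitem{Tartar} L. Tartar, Interpolation non lin\'eaire et r\'egularit\'e, J. Funct. Anal. 9 (1972), 469--489.

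\end{thebibliography}

\end{document}
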